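\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Bayesian Polarization for Almost All Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that public information can imitate echo chambers. Fix any number of Bayesian agents with generic priors over a $d$-dimensional cube. Every profile of sufficiently weak private signals can be replaced by one public signal that has exactly the same effect on each agent's beliefs about any $d-1$ issues. Public information can therefore move every agent in any prescribed direction on every issue, permanently, and it can widen all belief gaps with probability one. On finite state spaces we find the exact population size up to which the replacement is possible. When agents disagree on many independent issues, the restriction to weak signals vanishes exponentially fast. Finally, we resolve the open question of polarization in stochastic dominance on a continuum: it is possible, but not when the ratio of the priors is Lipschitz or monotone.
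\end{abstract}

\section{Introduction}

When the beliefs of two groups move apart, three explanations are available. The groups may see different information, they may process information with a bias, or they may update correctly on the same information from different priors. The third explanation looks by far the most restrictive, since a single likelihood function has to account for everyone's response.

With one issue it is indeed restrictive. Baliga, Hanany, and Klibanoff (2013, henceforth BHK) prove that on a finite ordered state space, no public signal pushes two Bayesians apart in stochastic dominance. Danenberg (2025) shows that with several issues, there are priors and a signal for which all marginal beliefs diverge, although joint beliefs cannot diverge in stochastic dominance. His possibility results concern two agents whose priors are chosen along with the signal. They leave open what public information can do to a \emph{given} population, and whether it can be told apart from the other two explanations.

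Our main result is that, for almost all priors, one public signal can reproduce the effect of any sufficiently weak signals shown separately to each agent. The match is exact for every belief that involves fewer than all of the issues. The following example shows the mechanism.

\begin{example}\label{ex}
There are three issues, each low ($-1$) or high ($+1$). Let $\chi=\theta_1\theta_2\theta_3$. Agents $L$ and $H$ have priors $P^L(\theta)=(2-\chi)/16$ and $P^H(\theta)=(2+\chi)/16$. Both regard each issue as a fair coin, but they disagree about how the issues are linked. For vectors $a,b$ with $\sum_i(|a_i|+|b_i|)\le1$, consider a public message sent with probability
\[
\ell(\theta)=\tfrac12\bigl(1+a\cdot\theta+\chi\,b\cdot\theta\bigr).
\]
After this message, the expected state is $a-b/2$ for $L$ and $a+b/2$ for $H$. The two vectors can be chosen independently, as long as they are small. Although the message is public, it acts like a separate message to each agent.

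Now suppose instead that it is announced whether a majority of the issues are high. The probability that any given issue is high becomes:
\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
 & Agent $L$ & Agent $H$ & Gap\\
\midrule
Before the announcement & $1/2$ & $1/2$ & $0$\\
Majority high & $7/10$ & $5/6$ & $2/15$\\
Majority low & $1/6$ & $3/10$ & $2/15$\\
\bottomrule
\end{tabular}
\end{center}
Both agents know in advance that $H$ will end up above $L$ on every issue.
\end{example}

Theorem \ref{thm:generic} shows that the first feature of the example is generic, for any number of agents, when the state lies in $[0,1]^d$ with $d\ge2$. The public signal can be taken to reveal an event and nothing else, so repeating it never undoes its effect. Theorem \ref{thm:finite} gives the exact population limit on a finite state space.

How weak the private signals must be depends on the priors. Some such restriction is unavoidable, because agents with nearly identical priors must respond in nearly identical ways. Theorem \ref{thm:overlap} shows that overlap between priors is the only obstacle, up to an explicit factor. If agents disagree on many independent issues, overlap is exponentially small and even very strong private signals can be reproduced.

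Theorem \ref{thm:polar} draws the consequences for polarization. Any assignment of directions to agents and issues can be realized, with probability close to one. The second feature of the example is also generic: there is a stream of public signals under which the gap between every two agents grows on every issue, at every date, whatever is announced.

Theorem \ref{thm:full} locates the boundary. Danenberg (2025) notes that it is open whether the BHK impossibility holds on a continuum. We show that it fails, even for continuous and positive densities. It does hold, in every dimension, when the ratio of the priors is Lipschitz or monotone. Table \ref{tab} summarizes when public information can imitate private information.

\begin{table}[ht]
\centering
\caption{Public imitation of weak private signals to $N$ agents}\label{tab}
\begin{tabular}{@{}lll@{}}
\toprule
State space and priors & Beliefs observed & Imitation\\
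\midrule
Cube, generic priors & any $d-1$ issues & yes, for every $N$\\
Cube, shared dependence & single issues & iff all pairs differ on $\ge3$ issues\\
Binary issues, generic priors & single issues & iff $N\le 2^d/(d+1)$\\
Any & all $d$ issues jointly & never\\
\bottomrule
\end{tabular}
\end{table}

\section{Related Literature}

The stochastic dominance definition of polarization is due to Dixit and Weibull (2007). The closest paper to ours is Danenberg (2025), from which we take the multidimensional setting, the distinction between one-shot and limit polarization, and the idea that evidence of issue alignment polarizes. He asks which orders and which signals admit polarization for some pair of priors. We fix the priors of a population and ask which responses can be induced.

That an additional dimension of uncertainty permits polarization is known from Andreoni and Mylovanov (2012), Acemoglu, Chernozhukov, and Yildiz (2016), and Beno\^it and Dubra (2019), who also study populations. Jern, Chang, and Kemp (2014) and Freeborn (2023) argue that polarization is common, or generic, in Bayesian networks. Our conclusion is of a different kind: the entire response of every agent can be prescribed.

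Shmaya and Yariv (2016) and Molavi (2021) show that Bayesian updating has little empirical content when the analyst may choose the agent's subjective model of the signal. Here priors are fixed, and all agents use the same, correct likelihood. Alonso and C\^amara (2016) observe that after a public signal, one agent's full posterior determines the other's. We show that this link generically disappears, locally, as soon as one coordinate is integrated out.

Kartik, Lee, and Suen (2021) prove that under likelihood ratio assumptions on priors and signals, agents expect information to reduce their disagreement, and they show that such assumptions are needed. Nielsen and Stewart (2021) show that shared evidence can increase disagreement. Our result on certain divergence is a form of Simpson's (1951) paradox, holding for generic priors and for all agents and issues at once.

Technically, Lemma \ref{lem:dual} is a standard duality argument for marginal problems (Strassen, 1965). Lemma \ref{lem:pure} adapts a theorem of Gutmann, Kemperman, Reeds, and Shepp (1991) to several priors. The coding argument behind Proposition \ref{prop:three} is analogous to one used for tensor ranks by Catalisano, Geramita, and Gimigliano (2002).

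\section{Preliminaries}

\subsection{Beliefs and Signals}

The state space $\Theta=\Theta_1\times\cdots\times\Theta_d$ is either the cube $[0,1]^d$ or a product of finite subsets of $\mathbb R$, each with at least two elements. We call the coordinates \emph{issues}. Integrals are taken with respect to the uniform probability $\lambda$ on $\Theta$, and $\|f\|=\int|f|$. All functions and sets are Borel.

There are $N\ge2$ agents. Agent $k$ has a prior $P^k$ with a continuous, strictly positive density $p^k$. A binary \emph{signal} is a function $\ell:\Theta\to[0,1]$ that gives the probability of message $1$ in each state. After this message, agent $k$ has the posterior $Q^k$ with density $\ell p^k/\int\ell p^k$. After message $0$, the same holds with $1-\ell$ in place of $\ell$. The \emph{strength} of a signal is $\sup|2\ell-1|$, its distance from a fair coin.

A signal is \emph{partitional} if $\ell=1_\Gamma$ for an event $\Gamma$. Further draws of such a signal add nothing, so its posteriors are also the limit beliefs under i.i.d.\ repetition.

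We write $P\preceq_{st}Q$ if $E_Pf\le E_Qf$ for all bounded (weakly) increasing $f$, and $P\preceq_{cw}Q$ if this holds for each one-dimensional marginal. We write $P\prec Q$ if $P\preceq Q$ holds and $Q\preceq P$ does not. A message \emph{polarizes} agents $L$ and $H$ in a given order if
\[
Q^L\prec P^L\prec P^H\prec Q^H .
\]

\subsection{Replication}

For $1\le s\le d$, let $V_s$ be the space of finite sums of integrable functions that each depend on at most $s$ issues. A \emph{private profile} $(\ell^1,\dots,\ell^N)$ assigns a separate signal to each agent. Its strength is the largest strength of its members.

\begin{definition}[Replication]
A public signal $\ell$ \emph{replicates} $(\ell^1,\dots,\ell^N)$ \emph{on $s$ issues} if
\[
\int \ell\,p^ku=\int \ell^kp^ku\qquad\text{for all $k$ and all $u\in V_s$.}
\]
\end{definition}

In words, each agent assigns the same probability to each message as under her private signal. After each message, she holds the same joint belief about every set of $s$ issues. The case $s=1$ corresponds to a survey that asks about one issue at a time.

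\begin{definition}[Replication index]
The \emph{replication index} of the priors is
\[
\kappa_s=\inf\frac{\bigl\|\sum_kp^ku^k\bigr\|}{\sum_k\|p^ku^k\|},
\]
where the infimum is over $u^1,\dots,u^N\in V_s$ for which the denominator is positive.
\end{definition}

The index lies in $[0,1]$ and is weakly decreasing in $s$. It is exactly the largest strength at which all private information can be made public.

\begin{lemma}\label{lem:dual}
If $0<c\le\kappa_s$, every private profile of strength at most $c$ is replicated on $s$ issues by a public signal of strength at most $c/\kappa_s$. If $\kappa_s<c\le1$, some private profile of strength at most $c$ cannot be replicated on $s$ issues.
\end{lemma}

On the cube, whatever a noisy signal does to these beliefs can also be done permanently.

\begin{lemma}\label{lem:pure}
Let $\Theta=[0,1]^d$ with $d\ge2$. For every signal $\ell$ there is an event $\Gamma$ such that $\int_\Gamma p^ku=\int\ell\,p^ku$ for all $k$ and all $u\in V_{d-1}$.
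\end{lemma}

\section{Public Information Replicates Private Information}

\subsection{Generic Priors}

\begin{theorem}\label{thm:generic}
Let $\Theta=[0,1]^d$ with $d\ge2$, and let $N\ge2$ be arbitrary.
\begin{enumerate}
\item The profiles of priors with $\kappa_{d-1}>0$ form an open and dense set in the uniform norm on densities. For each such profile, every private profile of strength at most $\kappa_{d-1}$ is replicated on $d-1$ issues by a partitional public signal.
\item Let $D\ge Nd(d+1)$. Lebesgue-almost every $N$-tuple of positive polynomials of degree at most $D$ in each variable gives, after normalization, priors with $\kappa_{d-1}>0$.
\item For every profile of priors, $\kappa_d=0$.
\end{enumerate}
\end{theorem}

Part 2 shows that the conclusion is not an artifact of rough densities or of the topological notion of genericity. Part 3 shows that $d-1$ cannot be improved.

The intuition is that an agent's belief about some issues responds to the average of the likelihood over the remaining issues. Different agents average with different weights, so one likelihood can have a different average for each of them. The difficulty is to arrange this for all sets of issues at once, which is an infinite and overlapping system of equations. The proof reduces it to finite grids and shows that, for almost all priors, every state lies in a grid on which the equations are independent.

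On a finite state space, the likelihood has finitely many entries and the population cannot be arbitrarily large. The next result shows that counting equations gives the exact limit. Let
\[
m_s=\dim V_s=\sum_{S\subset\{1,\dots,d\},\ |S|\le s}\ \prod_{i\in S}(|\Theta_i|-1).
\]

\begin{theorem}\label{thm:finite}
Let $\Theta$ be finite. If $Nm_s\le|\Theta|$, then $\kappa_s>0$ for all profiles of priors outside a closed set of Lebesgue measure zero. If $Nm_s>|\Theta|$, then $\kappa_s=0$ for all profiles.
\end{theorem}

With $24$ binary issues and $s=1$, the limit is $671{,}088$ agents. With three positions on each issue, it exceeds five billion.

Genericity statements say nothing about any particular model, so we also treat a standard family. Say that priors have \emph{shared dependence} if $p^k(\theta)\propto p^0(\theta)e^{c^k\cdot\theta}$ for a common density $p^0$ and vectors $c^k\in\mathbb R^d$. Truncated normal priors with a common covariance matrix are an example. Agents $k$ and $k'$ \emph{differ on issue $i$} if $c^k_i\ne c^{k'}_i$.

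\begin{proposition}\label{prop:three}
Let $\Theta=[0,1]^d$ and let the priors have shared dependence. Then $\kappa_s>0$ if and only if every two agents differ on at least $2s+1$ issues.
\end{proposition}

For issue-by-issue beliefs, three differences suffice, however large the population.

\subsection{Strong Signals}

We now ask how large $\kappa_s$ is. Define the \emph{overlap} of the priors by
\[
\omega=\max_{k\ne k'}\int\min\{p^k,p^{k'}\}.
\]
Let $B$ be such that $p^k(\theta)\le Bp^k(\theta')$ for all $k$ whenever $\theta$ and $\theta'$ differ in one coordinate. Put $M_s=\sum_{j=0}^s2^j\binom dj$, so that $M_1=2d+1$. The next result needs no genericity assumption.

\begin{theorem}\label{thm:overlap}
For every profile of priors, on the cube or on a finite space,
\[
\omega\ \le\ 1-\kappa_s\ \le\ 2(N-1)B^{2s}M_s\,\omega .
\]
In particular, suppose that each agent regards the issues as independent, and that for every two agents the total variation distance between their marginals, averaged over issues, is at least $\varepsilon$. Then $1-\kappa_s\le2(N-1)B^{2s}M_s\,e^{-\varepsilon^2d/2}$.
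\end{theorem}

Since $M_s\le(2ed/s)^s$, the last bound vanishes exponentially in $d$ for fixed $B$ and $\varepsilon$. This remains true for $s\le\alpha d$ and $N\le e^{\alpha d}$, where $\alpha>0$ depends only on $B$ and $\varepsilon$.

For a numerical illustration, take $100$ independent binary issues, each high with probability $1/4$ for $L$ and $3/4$ for $H$. Here $B=3$ and $\omega\le(3/4)^{50}$, so $\kappa_1>0.997$. Any two private signals with likelihoods between $0.002$ and $0.998$ can be replaced by one public signal, with no change in any marginal belief.

\begin{remark}[Separate news outlets]
Private messages need not agree across agents, and this too can be imitated. Suppose the private profile has strength at most $\kappa_s/N$. For each $k$, use Lemma \ref{lem:dual} to replicate the profile that gives $\ell^k$ to agent $k$ and a fair coin to the others. Write the result as $(1+H^k)/2$, where $|H^k|\le1/N$. Publish $x\in\{-1,1\}^N$ with probability $2^{-N}(1+\sum_kx_kH^k(\theta))$. Everyone sees all of $x$, yet agent $k$'s beliefs about any $s$ issues respond only to $x_k$, exactly as they would to her private signal.
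\end{remark}

\subsubsection*{Discussion}

Any model of selective exposure or biased processing predicts some posterior for each agent. Suppose that each posterior has a density with respect to the prior whose largest and smallest values have ratio at most $(1+\kappa_s)/(1-\kappa_s)$. A multiple of that density is then a signal of strength at most $\kappa_s$. By Lemma \ref{lem:dual}, one public message produces all of these posteriors on every set of $s$ issues. An analyst who does not know the likelihood cannot distinguish such a model from Bayesian learning on common evidence, even if she knows every prior in full. The replicating signal is tailored to the priors, and we do not claim that actual news takes this form.

\section{Polarization}

Call $f$ an \emph{$s$-issue question} if it is bounded, depends on at most $s$ issues, and is not almost everywhere constant. Indicators of events such as $\{\theta_i>t\}$ are the leading example.

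\begin{theorem}\label{thm:polar}
Suppose $\kappa_s>0$.
\begin{enumerate}
\item Assign a direction $\tau^k_i\in\{-1,1\}$ to each agent $k$ and issue $i$, and let $\varepsilon\in(0,1)$. There is a public message, with probability at least $1-\varepsilon$ under every prior, after which
\[
E_{Q^k}f>E_{P^k}f
\]
for every $k$ and every $s$-issue question $f$ that is increasing in each $\tau^k_i\theta_i$. On the cube, the signal can be taken partitional.
\item There is an infinite sequence of binary public signals, each depending on the earlier messages, with the following property. Let $Q^k(t)$ be the posterior after $t\ge0$ messages. Along every history, for all $k<k'$ and every increasing $s$-issue question $f$, the gap
\[
E_{Q^{k'}(t)}f-E_{Q^k(t)}f
\]
is strictly increasing in $t$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:generic}, part 1 says that a generic population on the cube can be split in any way into two camps, one moving down and the other up. The movement is in stochastic dominance on every proper subset of the issues, and it persists in the limit. In particular, a generic pair with $P^L\prec_{cw}P^H$ can be polarized coordinatewise.

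The probability in part 1 cannot equal one, because an agent's own beliefs are a martingale. That property does not prevent the certain growth of \emph{gaps} in part 2. In the construction, one message moves everyone up and the other moves everyone down. Higher agents are more surprised by the upward message and so move further up. Lower agents are more surprised by the downward message and so move further down.

\begin{remark}[The size of a certain gap]
The steps in Theorem \ref{thm:polar} may be small, but with many issues a certain gap can be large. Fix an event $E$ that depends on $s$ issues. By the martingale property, no signal guarantees a gap $Q^H(E)-Q^L(E)$ above $\min\{1-P^L(E),P^H(E)\}$. This bound is approached as $\kappa_s\to1$ with $P^L(E),P^H(E)\in(0,1)$ fixed. To see this, put $\delta=(1-\kappa_s)/2$ and replicate $\ell^H=\delta+\sqrt\delta\,1_E$ and $\ell^L=1-\delta-\sqrt\delta\,1_{E^c}$. The pair $(Q^L(E),Q^H(E))$ tends to $(P^L(E),1)$ after message $1$ and to $(0,P^H(E))$ after message $0$.
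\end{remark}

Polarizing two agents demands less than replication, and it can be possible when $\kappa_1=0$. Let $r=p^H/p^L$.

\begin{proposition}\label{prop:mlr}
Suppose that $P^L\prec_{cw}P^H$ and that $r$ is strictly increasing in each issue. Some public message polarizes $L$ and $H$ coordinatewise if and only if $d\ge2$. On the cube, the signal can be taken partitional.
\end{proposition}

The message we construct favors the all-low and all-high corners over two mixed corners. Thus the alignment mechanism of Danenberg (2025) works for every such pair of priors.

\section{Constraints on Joint Beliefs}

It remains to consider beliefs about all $d$ issues jointly, which includes the case of a single issue.

\begin{theorem}\label{thm:full}
Let $d\ge1$.
\begin{enumerate}
\item Suppose that $\log r$ is a difference of two bounded increasing functions. If a message leads to $Q^L\preceq_{st}P^L$ and $P^H\preceq_{st}Q^H$, then $Q^L=P^L$ and $Q^H=P^H$.
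\item There are continuous, strictly positive prior densities on $[0,1]^d$ and an event whose revelation leads to $Q^L\prec_{st}P^L\prec_{st}P^H\prec_{st}Q^H$.
\end{enumerate}
\end{theorem}

The hypothesis of part 1 holds if $r$ is monotone. It also holds if $r$ is Lipschitz, since $\log r+K\sum_i\theta_i$ is then increasing for large $K$. It is therefore automatic on finite spaces, which recovers the impossibility results of BHK and Danenberg (2025). On $[0,1]$ it says that $\log r$ has bounded variation.

Part 2 answers the continuum question. The finite impossibility proofs start at an extreme state and work inward. Our example uses infinitely many intervals that accumulate at both endpoints, so that there is no first interval from which to start.

For almost all polynomial priors of high enough degree, the frontier is now exact. Two agents can be moved in opposite directions, in stochastic dominance, on all proper subsets of the issues simultaneously. They cannot be so moved on the full set.

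\section{Conclusion}

The assumption that people see the same evidence and interpret it correctly ties their full posteriors together. For generic priors on the cube, it places no local restriction on their beliefs about fewer than all issues. Its remaining restrictions are confined to extreme signals when priors overlap little. Whether beliefs converge or diverge, issue by issue, therefore cannot by itself separate rational public learning from echo chambers or bias. A test needs something more: knowledge of the likelihood, measurement of the full joint belief, restrictions on the priors, or movements that are large relative to the initial disagreement.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Let $h^k=2\ell^k-1$, with $|h^k|\le c\le\kappa_s$. For $u^1,\dots,u^N\in V_s$,
\[
\Bigl|\sum_k\int h^kp^ku^k\Bigr|\le c\sum_k\|p^ku^k\|\le\frac c{\kappa_s}\Bigl\|\sum_kp^ku^k\Bigr\|.
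\]
So $\sum_kp^ku^k\mapsto\sum_k\int h^kp^ku^k$ is a well-defined linear functional on a subspace of $L^1$, with norm at most $c/\kappa_s$. By the Hahn--Banach theorem it is given by integration against some $h$ with $|h|\le c/\kappa_s$. The signal $(1+h)/2$ replicates the profile.

If $c>\kappa_s$, choose $u^k\in V_s$ with $\|\sum_kp^ku^k\|<c\sum_k\|p^ku^k\|$, and put $h^k=c\operatorname{sgn}u^k$. A replicating signal $(1+h)/2$ would give
\[
c\sum_k\|p^ku^k\|=\int h\sum_kp^ku^k\le\Bigl\|\sum_kp^ku^k\Bigr\|,
\]
a contradiction. This proof does not use continuity, so it applies to all densities that are bounded and bounded away from zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pure}]
Let $K$ be the set of $f\in L^\infty$ with $0\le f\le1$ and $\int fp^ku=\int\ell p^ku$ for all $k$ and $u\in V_{d-1}$. It is nonempty, convex, and weak$^*$ compact, so it has an extreme point $f$. We show that $f$ is an indicator.

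Otherwise $E=\{\delta\le f\le1-\delta\}$ has positive measure for some $\delta>0$. Let $n=Nd+1$. By the Lebesgue density theorem there is a cube $C\subset\Theta$, of some side $n\eta$, with $\lambda(C\setminus E)<\eta^d$. Split it into subcubes $C_0+\eta j$, where $j\in J=\{0,\dots,n-1\}^d$. The set $A$ of those $a\in C_0$ with $a+\eta j\in E$ for all $j\in J$ has positive measure.

For $a\in A$, consider the equations
\[
\sum_{j\in I}w_j\,p^k(a+\eta j)=0,
\]
one for each agent $k$ and each axis-parallel line $I$ of $J$. There are $Ndn^{d-1}<n^d$ equations, so there is a solution $w(a)$ with $\max_j|w_j(a)|=1$. It can be chosen Borel in $a$, by normalizing the first nonzero column of the orthogonal projection onto the solution space.

Define $w(a+\eta j)=w_j(a)$ for $a\in A$, and $w=0$ elsewhere. If $u$ does not depend on issue $i$, summing along lines in direction $i$ gives $\int wp^ku=0$. Hence $f\pm\delta w\in K$, contradicting extremality.
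\end{proof}

\subsection{Proofs of Theorems \ref{thm:generic} and \ref{thm:finite} and Proposition \ref{prop:three}}

A \emph{grid} is a finite product set $G$. Define $V_s(G)$ as before, with $G$ in place of $\Theta$. Say that $G$ is \emph{separating} for real functions $p^1,\dots,p^N$ if the only $u^1,\dots,u^N\in V_s(G)$ with $\sum_kp^ku^k=0$ on $G$ are all zero. This property is unaffected by multiplying each $p^k$ by a positive constant.

\begin{lemma}\label{lem:det}
Let $m=\dim V_s(G)$ and suppose $Nm\le|G|$. There are a set $R\subset G$ with $|R|=Nm$ and a nonzero polynomial $\Delta$ in the values $(p^k(\theta))_{k\le N,\,\theta\in R}$ such that $G$ is separating whenever $\Delta\ne0$. If $Nm<|G|$, then $R$ can be chosen to omit any given point.
\end{lemma}

\begin{proof}
Identify each $\theta\in G$ with the functional $u\mapsto u(\theta)$ on $V_s(G)$. These functionals span a space of dimension $m$. By the base packing theorem of Edmonds (1965), a finite family $G$ of vectors of rank $m$ contains $N$ disjoint bases if and only if
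\begin{equation}\label{eq:edmonds}
|G\setminus A|\ge N(m-\operatorname{rank}A)\qquad\text{for all }A\subset G.
\end{equation}
Permuting the values within each coordinate preserves $V_s(G)$, so it maps bases to bases. These permutations act transitively on $G$. Apply a uniformly random one to a fixed basis. The result always has at least $m-\operatorname{rank}A$ points outside $A$, and on average it has $m|G\setminus A|/|G|$. Since $|G|/m\ge N$, this proves \eqref{eq:edmonds}.

Let $R_1,\dots,R_N$ be disjoint bases with union $R$. Let $\Delta$ be the determinant of the square linear map
\[
(u^1,\dots,u^N)\mapsto\Bigl(\sum_kp^k(\theta)u^k(\theta)\Bigr)_{\theta\in R}.
\]
The map is injective when $p^k=1_{R_k}$, so $\Delta$ is a nonzero polynomial. The last claim follows from transitivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By finite dimensionality, $\kappa_s>0$ if and only if $\Theta$ is separating. This is impossible if $Nm_s>|\Theta|$. Otherwise it holds off the zero set of $\Delta$. Since $\Delta$ is nonzero and homogeneous in each $p^k$, this zero set is closed and null in the space of normalized priors.
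\end{proof}

\begin{lemma}\label{lem:grid}
Let $\Theta=[0,1]^d$. If every state belongs to a separating grid $G\subset\Theta$, then $\kappa_s>0$.
\end{lemma}

\begin{proof}
Fix $\theta$ and a separating grid that contains it. Let $x^0_{i,1},\dots,x^0_{i,n_i}$ be its values on issue $i$, and let $I=\prod_i\{1,\dots,n_i\}$. For an array $x=(x_{i,j})$ with entries in $[0,1]$ and for $a\in I$, write $x_a=(x_{1,a_1},\dots,x_{d,a_d})$. Define a linear map on $V_s(I)^N$ by
\[
(T_xv)(a)=\sum_kp^k(x_a)v^k(a).
\]
It is continuous in $x$ and injective at $x^0$. So there are a constant $C$ and intervals $J_{i,j}$, each a neighborhood of $x^0_{i,j}$ in $[0,1]$, such that
\[
\sum_{a}\sum_k|v^k(a)|\le C\sum_a|(T_xv)(a)|\qquad\text{for all $v$ and all }x\in\prod_{i,j}J_{i,j}.
\]

Given $u^1,\dots,u^N\in V_s$, apply this to $v^k(a)=u^k(x_a)$, which belongs to $V_s(I)$. Then average over $x$ drawn uniformly from $\prod_{i,j}J_{i,j}$. Each $x_a$ is uniform on the box $\prod_iJ_{i,a_i}$, and one of these boxes is a neighborhood $U_\theta$ of $\theta$. We obtain
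\[
\sum_k\int_{U_\theta}|u^k|\le C_\theta\Bigl\|\sum_kp^ku^k\Bigr\|,
\]
where $C_\theta$ does not depend on the $u^k$. Finitely many of the $U_\theta$ cover $\Theta$, and the densities are bounded. Hence $\kappa_s>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
\emph{Part 2.} Let $s=d-1$ and $n=Nd+1$. A grid $G$ with $n$ values per issue satisfies
\[
N\dim V_{d-1}(G)=N\bigl(n^d-(n-1)^d\bigr)\le Ndn^{d-1}<|G|.
\]
Let $W$ be the vector space of $N$-tuples of polynomials of degree at most $D$ in each variable. Let $Z\subset\Theta\times W$ consist of the pairs $(\theta,p)$ for which no such grid in $\Theta$ containing $\theta$ is separating for $p$. This set is defined by a first-order formula over the reals, so it is semialgebraic.\footnote{We use three standard facts about semialgebraic sets (Bochnak, Coste, and Roy, 1998): sets defined by first-order formulas are semialgebraic; projections do not raise dimension; and a set whose fibers over a $d$-dimensional base have dimension at most $q$ has dimension at most $d+q$.}

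Fix $\theta$. Choose $d+1$ such grids $G_0,\dots,G_d$ through $\theta$, so that on each issue $i$ any two of them share only the value $\theta_i$. The sets $G_j\setminus\{\theta\}$ are disjoint. They all lie in one grid with $1+(d+1)Nd\le D+1$ values per issue. By polynomial interpolation, the linear map that sends $p\in W$ to its values on these sets is onto.

By Lemma \ref{lem:det}, if $(\theta,p)\in Z$, then for each $j$ a nonzero polynomial in the values of $p$ on $G_j\setminus\{\theta\}$ vanishes. These $d+1$ polynomials involve disjoint groups of variables. So the fiber of $Z$ over $\theta$ has codimension at least $d+1$ in $W$, and
\[
\dim Z\le d+\dim W-(d+1)<\dim W.
\]
The projection of $Z$ to $W$ is therefore Lebesgue-null. For every positive $p$ outside it, Lemma \ref{lem:grid} gives $\kappa_{d-1}>0$.

\emph{Part 1.} Denseness follows from part 2 and the Weierstrass approximation theorem. For openness, let $\kappa=\kappa_{d-1}>0$, and suppose $|\tilde p^k-p^k|\le\varepsilon p^k$ for all $k$, where $\varepsilon<\kappa$. Then
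\[
\Bigl\|\sum_k\tilde p^ku^k\Bigr\|\ge(\kappa-\varepsilon)\sum_k\|p^ku^k\|\ge\frac{\kappa-\varepsilon}{1+\varepsilon}\sum_k\|\tilde p^ku^k\|,
\]
so the index of $\tilde p$ is positive. The replication statement follows from Lemmas \ref{lem:dual} and \ref{lem:pure}.

\emph{Part 3.} Take $u^1=1/p^1$, $u^2=-1/p^2$, and all other $u^k$ zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Suppose that $k$ and $k'$ differ only on issues in $S\cup T$, where $S$ and $T$ are disjoint and have size at most $s$. Then
\[
p^k\exp\Bigl(\sum_{i\in S}(c^{k'}_i-c^k_i)\theta_i\Bigr)\quad\text{and}\quad p^{k'}\exp\Bigl(\sum_{i\in T}(c^k_i-c^{k'}_i)\theta_i\Bigr)
\]
are proportional, so $\kappa_s=0$.

For the converse, consider any grid $G=\prod_iX_i$ with $N$ values per issue. A nontrivial linear combination of at most $N$ distinct real exponentials has at most $N-1$ real zeros. So the distinct functions among $t\mapsto e^{c^k_it}$, $k\le N$, extend to a basis of $\mathbb R^{X_i}$. Products of these basis functions, one for each issue, form a basis of $\mathbb R^G$.

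The space $e^{c^k\cdot\theta}V_s(G)$ is spanned by products whose $i$th factor is $e^{c^k_it}$ for all but at most $s$ issues $i$. If one product had this property for both $k$ and $k'$, the two agents would differ on at most $2s$ issues. The $N$ spaces are therefore spanned by disjoint sets of basis elements, and their sum is direct. Since $p^0>0$, the grid is separating, and Lemma \ref{lem:grid} applies.
\end{proof}

\subsection{Remaining Proofs}

\begin{proof}[Proof of Theorem \ref{thm:overlap}]
Taking $u^k=1$, $u^{k'}=-1$, and all others zero gives $\kappa_s\le\frac12\|p^k-p^{k'}\|=1-\int\min\{p^k,p^{k'}\}$. This proves the first inequality.

For the second, partition $\Theta$ into sets $A_k$ such that $p^k=\max_{k'}p^{k'}$ on $A_k$. Put $g^k=\sum_{k'\ne k}\min\{p^k,p^{k'}\}$. Then $p^k\le g^k$ off $A_k$, and $\int g^k\le(N-1)\omega$. The triangle inequality on each $A_k$ gives
\begin{equation}\label{eq:split}
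\Bigl\|\sum_kp^ku^k\Bigr\|\ge\sum_k\Bigl(\|p^ku^k\|-2\int_{A_k^c}p^k|u^k|\Bigr)\ge\sum_k\bigl(\|p^ku^k\|-2\|g^ku^k\|\bigr).
\end{equation}

For $u\in V_s$ and any states $\theta,z$,
\begin{equation}\label{eq:mobius}
u(\theta)=\sum_{|T|\le s}\ \sum_{S\subset T}(-1)^{|T\setminus S|}u(\theta_S,z_{-S}).
\end{equation}
Indeed, the sum over all sets $T$ equals $u(\theta)$ by M\"obius inversion. The inner sum vanishes when $|T|>s$, because each summand of $u$ omits some coordinate in $T$. There are $M_s$ terms in \eqref{eq:mobius}.

Changing one coordinate multiplies $g^k$, like $p^k$, by at most $B$. So for $|S|\le s$,
\[
g^k(\theta)p^k(z)\le B^{2s}g^k(z_S,\theta_{-S})\,p^k(\theta_S,z_{-S}).
\]
Take absolute values in \eqref{eq:mobius}, multiply by $g^k(\theta)p^k(z)$, and integrate over $\theta$ and $z$. Exchanging $\theta_S$ with $z_S$ preserves $\lambda\otimes\lambda$, so each term contributes at most $B^{2s}\|g^k\|\,\|p^ku\|$. Hence
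\[
\|g^ku\|\le(N-1)B^{2s}M_s\,\omega\,\|p^ku\|.
\]
Substituting in \eqref{eq:split} proves the second inequality.

Finally, for independent priors let $\varepsilon_i$ be the total variation distance between the $i$th marginals of $k$ and $k'$. The Cauchy--Schwarz inequality gives $\int\sqrt{p^k_ip^{k'}_i}\le\sqrt{1-\varepsilon_i^2}$ and $\sum_i\varepsilon_i^2\ge d\varepsilon^2$. Therefore
\[
\int\min\{p^k,p^{k'}\}\le\prod_i\int\sqrt{p^k_ip^{k'}_i}\le e^{-\sum_i\varepsilon_i^2/2}\le e^{-\varepsilon^2d/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
Let $y_i(\theta)=\theta_i-\int\theta_i$. If $t,t'$ are independent uniform draws from $\Theta_i$ and $\theta_{-i}$ is independent and uniform, then
\[
\int y_if=\tfrac12E\bigl[(t-t')\bigl(f(t,\theta_{-i})-f(t',\theta_{-i})\bigr)\bigr].
\]
So if $f$ is increasing in $\tau_i\theta_i$, then $\tau_i\int y_if\ge0$, with equality only if $f$ is almost everywhere independent of $\theta_i$. It follows that
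\begin{equation}\label{eq:pos}
\int f\sum_i\tau_iy_i>0
\end{equation}
for every question $f$ that is increasing in each $\tau_i\theta_i$.

\emph{Part 1.} Put $g^k=\sum_i\tau^k_iy_i$ and $\ell^k=\frac12+\eta g^k/p^k$. For small $\eta>0$ this profile has strength at most $\kappa_s$, so some $\ell$ replicates it. The signal $1-\varepsilon+\varepsilon\ell$ sends message $1$ with probability $1-\varepsilon/2$ under every prior. After that message,
\[
E_{Q^k}f-E_{P^k}f=\frac{\varepsilon\eta}{1-\varepsilon/2}\int fg^k,
\]
which is positive by \eqref{eq:pos}. On the cube, $\kappa_s>0$ forces $s\le d-1$, so Lemma \ref{lem:pure} makes the signal partitional.

\emph{Part 2.} Put $g=\sum_iy_i$, and choose $\pi_1>\dots>\pi_N$ within $\kappa_s/8$ of $1/2$. For small $\eta>0$, the profile $\ell^k=\pi_k+\eta g/p^k$ has strength at most $\kappa_s/2$. By Lemma \ref{lem:dual}, it is replicated by a signal with $1/4\le\ell\le3/4$. Agent $k$'s expectation of $f$ changes by
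\[
\frac{\eta}{\pi_k}\int fg\quad\text{after message }1,\qquad\qquad-\frac{\eta}{1-\pi_k}\int fg\quad\text{after message }0.
\]
By \eqref{eq:pos}, both expressions are strictly increasing in $k$. So every gap strictly grows after either message.

The posterior densities are again bounded and bounded away from zero. Up to normalization, they are the priors multiplied by one common function with values in $[1/4,3/4]$. Their replication index is therefore at least $\kappa_s/3$. The construction can thus be repeated after each message, indefinitely.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mlr}]
For $d=1$, apply part 1 of Theorem \ref{thm:full}. Let $d\ge2$. Let $\underline\theta$ and $\bar\theta$ be the lowest and highest states. Let $\xi$ be the corner that is high on issue $1$ and low on all others, and let $\xi'$ be the opposite corner. Both $r(\xi)$ and $r(\xi')$ lie strictly between $r(\underline\theta)$ and $r(\bar\theta)$.

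Let $\sigma$ equal $1$ at $\underline\theta$ and $\bar\theta$, $-1$ at $\xi$ and $\xi'$, and $0$ elsewhere. On the cube, replace each corner by the subcube of side $\eta$ that contains it. All one-dimensional marginals of $\sigma$ vanish. Take $\ell=\frac12+\varepsilon h$, where $h=\sigma(1/p^L+1/p^H)$ and $\varepsilon>0$ is small.

We have $hp^H=\sigma+r\sigma$. So the change in $H$'s $i$th marginal density after message $1$ is a positive multiple of
\[
\rho_i-\Bigl(\int\rho_i\Bigr)p^H_i,
\]
where $\rho_i$ is the $i$th marginal of $r\sigma$. We claim that this function is negative at the bottom of $\Theta_i$, positive at the top, and of one weak sign in between.

In the finite case, $\rho_i$ is negative at the lowest value, positive at the highest, and zero otherwise. Since $P^H_i$ gives each value probability less than one, the claim follows. On the cube, there is $c>0$ such that for small $\eta$ we have $\rho_i\le-c\eta^{d-1}$ on $[0,\eta]$, $\rho_i\ge c\eta^{d-1}$ on $[1-\eta,1]$, and $\rho_i=0$ otherwise. Since $\int\rho_i=O(\eta^d)$, the claim follows for small $\eta$.

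The change in density integrates to zero and changes sign once, from negative to positive. Hence $P^H_i\prec_{st}Q^H_i$. For $L$ we have $hp^L=\sigma+\sigma/r$, and the same argument with $1/r$ gives $Q^L_i\prec_{st}P^L_i$. On the cube, Lemma \ref{lem:pure} makes the signal partitional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
\emph{Part 1.} Write $\log r=\phi-\psi$ with $\phi$ and $\psi$ bounded and increasing. Let $U$ be a set with $0<\lambda(U)<1$ whose indicator is increasing. Define
\[
u=e^{\phi}1_U-c\,e^{-\psi}1_{U^c},\qquad v=e^{\psi}1_U-c\,e^{-\phi}1_{U^c},
\]
where $c>0$ is chosen so that $E_{P^H}v=0$. Then $p^Lu=p^Hv$, so $E_{P^L}u=0$ as well. For small $\delta>0$, both $u-\delta1_U$ and $v-\delta1_U$ are increasing. The two dominance assumptions therefore give
\[
E_{Q^L}u\le\delta\bigl(Q^L(U)-P^L(U)\bigr)\le0,\qquad E_{Q^H}v\ge\delta\bigl(Q^H(U)-P^H(U)\bigr)\ge0.
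\]
But $\int\ell p^Lu=\int\ell p^Hv$, so $E_{Q^L}u$ and $E_{Q^H}v$ have the same sign. Both are thus zero, and neither agent's probability of $U$ changes. Such sets $U$ include all nontrivial upper orthants, which determine a distribution.

\emph{Part 2.} First let $d=1$. For $j\in\mathbb Z$ and a large $M$, put
\[
t_j=\frac12+\frac1\pi\arctan\frac jM,\qquad C_j=[t_j,t_{j+1}).
\]
These intervals partition $(0,1)$. The logarithmic derivative of $1/(1+x^2)$ is bounded and tends to zero at infinity. Hence $\lambda(C_{j+1})/\lambda(C_j)\to1$ and $\lambda(C_j)\to0$, both as $|j|\to\infty$ and uniformly in $j$ as $M\to\infty$.

Start with the density $3/2-t$. On each $C_j$, add a multiple of the tent function of height one that vanishes at the endpoints of $C_j$. Choose the multiples so that $C_{2n}$ and $C_{2n+1}$ each receive half of their original combined mass. Call the result $p^L$. Define $p^H$ in the same way from the density $1/2+t$, but pair $C_{2n-1}$ with $C_{2n}$.

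By the limits above, the multiples tend to zero as $|j|\to\infty$, so both densities are continuous on $[0,1]$. For large $M$ all multiples are at most $1/8$ in absolute value. The densities are then positive, and for $0<t<1$,
\[
P^L([0,t])-P^H([0,t])\ge t(1-t)-\tfrac14\min\{t,1-t\}>0.
\]
So $P^L\prec_{st}P^H$.

Reveal the event $\Gamma=\bigcup_nC_{2n}$, which has probability $1/2$ under both priors. Each agent doubles her density on $\Gamma$. For $L$, this moves the mass of each $C_{2n+1}$ down to $C_{2n}$. For $H$, it moves the mass of each $C_{2n-1}$ up to $C_{2n}$. Hence $Q^L\prec_{st}P^L$ and $P^H\prec_{st}Q^H$.

For $d>1$, take the $d$-fold products of these priors and reveal $\Gamma^d$. The posteriors are products as well, and stochastic dominance is preserved under products.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

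Acemoglu, D., V. Chernozhukov, and M. Yildiz (2016). Fragility of asymptotic agreement under Bayesian learning. \emph{Theoretical Economics} 11, 187--225.

Alonso, R., and O. C\^amara (2016). Bayesian persuasion with heterogeneous priors. \emph{Journal of Economic Theory} 165, 672--706.

Andreoni, J., and T. Mylovanov (2012). Diverging opinions. \emph{American Economic Journal: Microeconomics} 4, 209--232.

Baliga, S., E. Hanany, and P. Klibanoff (2013). Polarization and ambiguity. \emph{American Economic Review} 103, 3071--3083.

Beno\^it, J.-P., and J. Dubra (2019). Apparent bias: What does attitude polarization show? \emph{International Economic Review} 60, 1675--1703.

Bochnak, J., M. Coste, and M.-F. Roy (1998). \emph{Real Algebraic Geometry}. Springer.

Catalisano, M. V., A. V. Geramita, and A. Gimigliano (2002). Ranks of tensors, secant varieties of Segre varieties and fat points. \emph{Linear Algebra and its Applications} 355, 263--285.

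Danenberg, T. (2025). Bayesian polarization. arXiv:2509.02513.

Dixit, A. K., and J. W. Weibull (2007). Political polarization. \emph{Proceedings of the National Academy of Sciences} 104, 7351--7356.

Edmonds, J. (1965). Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{Journal of Research of the National Bureau of Standards} 69B, 73--77.

Freeborn, D. P. W. (2023). \emph{Polarization and Factionalization for Agents with Multiple, Related Beliefs}. PhD dissertation, University of California, Irvine.

Gutmann, S., J. H. B. Kemperman, J. A. Reeds, and L. A. Shepp (1991). Existence of probability measures with given marginals. \emph{Annals of Probability} 19, 1781--1797.

Jern, A., K. K. Chang, and C. Kemp (2014). Belief polarization is not always irrational. \emph{Psychological Review} 121, 206--224.

Kartik, N., F. X. Lee, and W. Suen (2021). Information validates the prior: A theorem on Bayesian updating and applications. \emph{American Economic Review: Insights} 3, 165--182.

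Molavi, P. (2021). The empirical content of Bayesianism. arXiv:2109.07007.

Nielsen, M., and R. T. Stewart (2021). Persistent disagreement and polarization in a Bayesian setting. \emph{British Journal for the Philosophy of Science} 72, 51--78.

Shmaya, E., and L. Yariv (2016). Experiments on decisions under uncertainty: A theoretical framework. \emph{American Economic Review} 106, 1775--1801.

Simpson, E. H. (1951). The interpretation of interaction in contingency tables. \emph{Journal of the Royal Statistical Society, Series B} 13, 238--241.

Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36, 423--439.
\par\endgroup

\end{document}
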